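\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof.} }%
{\hfill $\Box$ \end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remarks} }%
{\end{trivlist}}
\def\vol{\mathop{\rm vol}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}
\title{Curvature of hyperk\"ahler manifolds and Euler's product for the sine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We give here a short proof of the formula of Hitchin and Sawon \cite{HS}, which
relates the curvature $R$, the volume and the Pontryagin numbers of a compact
hyperk\"ahler manifold $M^{4k}$ with holonomy $Sp(k)$:
\begin{equation}
\frac{1}{(192\pi^2 k)^k}\frac{\Vert R\Vert^{2k}}{(\vol M)^{k-1}}=\sqrt{\hat A}\,[M].
\label{main}
\end{equation}
The norm is $\Vert R\Vert^2=\frac14\int_M\sum R_{pqrs}^2$, with components taken in
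a real orthonormal frame, and $\sqrt{\hat A}$ is the genus with characteristic series
$$\left(\frac{\sqrt z/2}{\sinh(\sqrt z/2)}\right)^{1/2}.$$

The original proof expresses both sides as Rozansky--Witten invariants \cite{RW} and
compares them by means of the Wheeling Theorem \cite{BLT}. Britze and
Nieper-Wi{\ss}kirchen (\cite[\S2.3]{BN}, see also \cite{NW}) observed that a single
consequence of that theorem is enough: the wheels element of graph homology is an
eigenvector of the operator which joins two legs. They proved this without knot
theory, and theirs is the simplest earlier route to (\ref{main}) that we know. The
argument in \cite{BN} writes the eigenvalue as a sum of two-loop graphs. It then
shows, from results of Chmutov, Duzhin and Dasbach, that the $\mathfrak{gl}(N)$
weight system is injective on the span of these graphs, and evaluates the image by an
identity for Bernoulli numbers in three variables. Carried over to $M$ by the
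Rozansky--Witten construction, the eigenvalue equation becomes
\begin{equation}
\Lambda\sqrt{\hat A}=\Lambda(c_2/24)\cdot\sqrt{\hat A}
\label{eigen}
\end{equation}
in Dolbeault cohomology, where $\Lambda$ is contraction with the inverse of the
holomorphic symplectic form. This translation goes back to Nieper-Wi{\ss}kirchen and
is worked out by Jiang \cite[\S3]{J}.

We also go through (\ref{eigen}), but prove it in a different way. By Euler's product
for the sine, $\sqrt{\hat A}$ is the limit of $\prod_{n=1}^N\det(1+K/n)^{-1}$, where
$K$ is a multiple of the curvature. Applying $\Lambda$ to this product only requires
differentiating a determinant twice. The resulting terms cancel in threes, one triple
for each equation $m+n=r$ among the integers $1,\dots,N$, and of those left over only
the part of lowest degree survives in the limit. Graph homology and its orientations,
the injectivity theorem and the Bernoulli numbers are all dispensed with. Besides
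Euler's product we use only the Bianchi identities, Chern--Weil theory, Hodge theory
and Bochner's theorem on holomorphic forms.

\section{The curvature tensor}
Let $\omega_1,\omega_2,\omega_3$ be the K\"ahler forms of the complex structures
$I_1,I_2,I_3$ on $M$. We work with $I_1$. Its holomorphic tangent bundle $T$ carries
the parallel holomorphic symplectic form
$$\omega=\omega_2+i\omega_3=\tfrac12 W_{ab}\,dz^a dz^b .$$
Repeated tensor indices are summed and wedge signs are omitted. We write
$\tau=(\tau^{ab})$ for the inverse of the skew matrix $W$. For forms with values in a
holomorphic tensor bundle, $\alpha\equiv\beta$ will mean that $\alpha-\beta$ is
$\bar\partial$-exact on $M$. Such a relation can be multiplied by, or contracted
with, any $\bar\partial$-closed tensor-valued form.

Write the curvature of $T$ as $4\pi^2K$, where $K=(K^a_b)$ is a matrix of
$(1,1)$-forms, and define $(0,1)$-forms $\Phi_{abc}$ by
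$$(WK)_{ab}=dz^c\,\Phi_{abc}.$$
The matrix $WK$ is symmetric because $\omega$ is parallel, and $\Phi_{abc}$ is
symmetric in $b,c$ by the first Bianchi identity. So
$\Phi\in\Omega^{0,1}(Sym^3T^*)$. The second Bianchi identity gives
$\bar\partial K=0$, and hence $\bar\partial\Phi=0$. We need one further fact, which
is the source of the IHX relation in \cite{RW,Kap,HS}.

\begin{prp}
The curvature satisfies
\begin{align}
K^e_a\Phi_{ebc}+K^e_b\Phi_{aec}+K^e_c\Phi_{abe}&\equiv0,\label{J1}\\
\tau^{ef}(\Phi_{hae}\Phi_{bcf}+\Phi_{hbe}\Phi_{acf}+\Phi_{hce}\Phi_{abf})&\equiv0.
\label{J2}
\end{align}
\end{prp}
\begin{prf}
Let $\nabla'+\bar\partial$ be the exterior covariant derivative on $Sym^3T^*$. Its
square is $\bar\partial\nabla'+\nabla'\bar\partial$, so the curvature acting on
$\Phi$ gives the exact form $\bar\partial\nabla'\Phi$. This action is $-4\pi^2$ times
the left side of (\ref{J1}). Substituting $K^e_a=\tau^{ef}dz^h\Phi_{fah}$, we see that
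the left side of (\ref{J1}) is $-dz^h$ times that of (\ref{J2}). Since the
identification of $\Omega^{1,q}(Sym^3T^*)$ with $\Omega^{0,q}(T^*\otimes Sym^3T^*)$
respects $\bar\partial$ up to sign, (\ref{J2}) follows.
\end{prf}

\section{The operator $\Lambda$}
Let $\iota_a$ be the interior product with $\partial/\partial z^a$, and put
$$\Lambda=\tfrac12\tau^{ab}\iota_a\iota_b:\Omega^{p,q}\to\Omega^{p-2,q}.$$
This commutes with multiplication by $\bar\omega$, and also with $\bar\partial$ since
$\tau$ is holomorphic. At a given point choose coordinates with
$\omega=\epsilon_1+\dots+\epsilon_k$, where $\epsilon_r=dz^{2r-1}dz^{2r}$. Then
$\Lambda=\sum_r\iota_{2r}\iota_{2r-1}$ removes one factor $\epsilon_r$ in all
possible ways. It follows that for $\alpha$ of type $(2j,2j)$
$$\alpha\,\frac{\omega^{k-j}}{(k-j)!}=\frac{\Lambda^j\alpha}{j!}\,\frac{\omega^k}{k!}.$$
Indeed, on a monomial both sides vanish unless
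$\alpha=\epsilon_{r_1}\cdots\epsilon_{r_j}\beta$ with $\beta$ of type $(0,2j)$, and
then both are $\epsilon_1\cdots\epsilon_k\beta$. Now
$\omega_2=(\omega+\bar\omega)/2$, so by considering types
$$\alpha\,\frac{\omega_2^{2k-2j}}{(2k-2j)!}
=\alpha\,\frac{\omega^{k-j}\bar\omega^{k-j}}{4^{k-j}((k-j)!)^2}
=\binom kj(4^j\Lambda^j\alpha)\,\frac{\omega^k\bar\omega^{k-j}}{4^k(k!)^2}.$$
Taking $\alpha=1$ shows that the volume form is
$V=\omega^k\bar\omega^k/(4^k(k!)^2)$. By Stokes' theorem we therefore have, for any
constant $\rho$,
\begin{equation}
\Lambda^j\alpha\equiv\Big(\frac{\rho\,\bar\omega}{4}\Big)^j
\quad\Longrightarrow\quad
\int_M\alpha\,\frac{\omega_2^{2k-2j}}{(2k-2j)!}=\binom kj\rho^j\vol M .
\label{int}
\end{equation}

Let $A=1+A_1+\dots+A_k$ be the Chern--Weil form of $\sqrt{\hat A}$, so that $A_j$ is
closed and of type $(2j,2j)$. Bochner's theorem says that a holomorphic form on a
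compact Ricci-flat K\"ahler manifold is parallel (see \cite{Bea}). As the holonomy is
$Sp(k)$, the parallel $(2,0)$-forms are the multiples of $\omega$, and by Hodge
symmetry $\bar\omega$ spans $H^{0,2}(M)$. So there is a constant $\rho$ with
\begin{equation}
\Lambda A_1\equiv\frac{\rho\,\bar\omega}{4}.
\label{defrho}
\end{equation}

To find $\rho$, let $R_{pq}$ be the curvature 2-forms in a real orthonormal frame.
Then
$$A_1=-\frac{p_1}{48}=-\frac1{192\pi^2}\sum_{p<q}R_{pq}R_{pq}.$$
The metric is Ricci-flat and K\"ahler for $I_2$, so each $R_{pq}$ is a real primitive
$(1,1)$-form for $I_2$. The eigenvalues $\lambda_r$ of such a form $\eta$ relative to
$\omega_2$ have sum zero, whence
$$\eta^2\,\frac{\omega_2^{2k-2}}{(2k-2)!}=2\sum_{r<s}\lambda_r\lambda_s\,V=-|\eta|^2V.$$
Since $\sum_{p<q}|R_{pq}|^2=\frac14\sum R_{pqrs}^2$, the case $j=1$ of (\ref{int})
reads $\Vert R\Vert^2/(192\pi^2)=k\rho\vol M$, that is
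\begin{equation}
\rho=\frac{\Vert R\Vert^2}{192\pi^2k\vol M}.
\label{rho}
\end{equation}

\section{Characteristic forms}
The matrix $K$ takes values in the symplectic Lie algebra, so its formal eigenvalues
are $\pm t_1,\dots,\pm t_k$. The Chern roots of $T$ are $\pm2\pi it_r$, and the
Pontryagin roots are $z=-4\pi^2t_r^2$, each occurring twice. Thus
$A=\prod_r(\pi t_r/\sin\pi t_r)$, and Euler's formula
$\sin\pi t=\pi t\prod_{n\ge1}(1-t^2/n^2)$ gives
\begin{equation}
A=\lim_{N\to\infty}U_N,\qquad U_N=\prod_{n=1}^N\det\Big(1+\frac Kn\Big)^{-1}.
\label{euler}
\end{equation}
Here $U_N$ is a polynomial of bounded degree in the closed forms
$\tr K^2,\dots,\tr K^{2k}$, and the limit is taken coefficient by coefficient.

To differentiate $U_N$ we introduce, for each integer $n\ne0$, the matrix
\begin{equation}
P_n=(nW+WK)^{-1}=\sum_{p\ge0}\frac{(-K)^p\tau}{n^{p+1}} .
\label{P}
\end{equation}
The sum is finite, and $P_n=(P_n^{ab})$ is a $\bar\partial$-closed even form with
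values in $T\otimes T$. From the definition, and because $W$ is skew and $WK$
symmetric,
$$(n+K)P_n=\tau,\qquad P_n^{ba}=P_{-n}^{ab}.$$
For any three even forms $X,Y,Z$ with values in $T\otimes T$, put
$$\langle X,Y,Z\rangle=X^{aa'}Y^{bb'}Z^{cc'}\,\Phi_{abc}\Phi_{a'b'c'}.$$
This is symmetric in $X,Y,Z$. It changes sign when all three are transposed, since
the components of $\Phi$ anticommute. Hence the forms
$[m,n]=\langle P_m,P_n,\tau\rangle$ satisfy
\begin{equation}
[m,n]=[n,m]=[-m,-n].
\label{sym}
\end{equation}

\begin{prp}\label{second}
With $m$ and $n$ running from $1$ to $N$,
$$2\Lambda U_N\equiv-U_N\Big(\sum_{m,n}[m,n]+\sum_{m\ne n}[m,-n]\Big).$$
\end{prp}
\begin{prf}
Let $\Phi_f$ be the matrix $(\Phi_{abf})=\iota_f(WK)$. On the commutative algebra of
even forms $\iota_f$ obeys the Leibniz rule without signs. The usual formulae for the
derivatives of a determinant and an inverse therefore give
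$$\iota_fU_N=-U_N\sum_n\tr(P_n\Phi_f),\qquad \iota_eP_n=-P_n\Phi_eP_n,$$
and so
$$2\Lambda U_N=U_N\,\tau^{ef}\Big(\sum_{m,n}\tr(P_m\Phi_e)\tr(P_n\Phi_f)
+\sum_n\tr(P_n\Phi_eP_n\Phi_f)\Big).$$
For the second sum we have
$$\tau^{ef}\tr(P_n\Phi_eP_n\Phi_f)
=P_n^{a'a}P_n^{bb'}\tau^{ef}\Phi_{abe}\Phi_{a'b'f}=[-n,n]=[n,-n].$$
For the first, contracting (\ref{J2}) with $P_m^{ha}P_n^{bc}$ gives
$$\tau^{ef}\tr(P_m\Phi_e)\tr(P_n\Phi_f)+[m,n]+[m,-n]\equiv0 .$$
When these are substituted the terms $[n,-n]$ cancel, leaving the stated formula.
\end{prf}

\section{Cancellation}
So far we have not used the fact that $m$ and $n$ are integers. It enters through
the following relation.

\begin{prp}\label{three}
If $l,m,n$ are non-zero and $l+m+n=0$, then
$$[m,n]+[l,n]+[l,m]\equiv0.$$
\end{prp}
\begin{prf}
Using $\tau=(l+K)P_l=(m+K)P_m=(n+K)P_n$, write the left side as
$$\langle(l+K)P_l,P_m,P_n\rangle+\langle P_l,(m+K)P_m,P_n\rangle
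+\langle P_l,P_m,(n+K)P_n\rangle .$$
The scalars contribute $(l+m+n)\langle P_l,P_m,P_n\rangle=0$. What remains is the
left side of (\ref{J1}) contracted with the $\bar\partial$-closed form
$P_l^{aa'}P_m^{bb'}P_n^{cc'}\Phi_{a'b'c'}$.
\end{prf}

Take $m,n\ge1$ with $r=m+n\le N$. By Proposition \ref{three} with $l=-r$, and by
(\ref{sym}),
$$[m,n]+[r,-n]+[m,-r]\equiv0.$$
Sum this over all such $m,n$. The pairs $(r,n)$ and $(m,r)$ together run exactly once
through the ordered pairs of distinct integers between $1$ and $N$, so
$$\sum_{m+n\le N}[m,n]+\sum_{m\ne n}[m,-n]\equiv0 .$$
Proposition \ref{second} thus reduces to
\begin{equation}
U_N^{-1}\Lambda U_N\equiv-\frac12\sum_{(m,n)\in D_N}[m,n],
\qquad D_N=\{(m,n):m,n\le N<m+n\}.
\label{finite}
\end{equation}

We now let $N\to\infty$ in the Dolbeault cohomology ring, which is
finite-dimensional. By (\ref{euler}) the class of the left side of (\ref{finite})
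tends to that of $A^{-1}\Lambda A$. By (\ref{P}) the sum on the right is a
combination of finitely many $\bar\partial$-closed forms
$\langle K^p\tau,K^q\tau,\tau\rangle$, independent of $N$, with coefficients
$\pm\sum_{D_N}m^{-p-1}n^{-q-1}$.

Put $H_N=1+\frac12+\dots+\frac1N$. For fixed $m$, the numbers $1/n$ with
$(m,n)\in D_N$ are the $m$ smallest terms of $H_N$, so their sum is at most $mH_N/N$.
Since $D_N$ is symmetric, we find for $p+q>0$ that
$$\sum_{D_N}\frac1{m^{p+1}n^{q+1}}\le\sum_{D_N}\frac1{m^2n}\le\frac{H_N^2}{N}
\longrightarrow0 .$$
Only the term $p=q=0$ survives, and it has type $(0,2)$. So $A^{-1}\Lambda A$ is
cohomologous to its own $(0,2)$-component, which is $\Lambda A_1$. In other words
$\Lambda A\equiv(\Lambda A_1)A$, and this is (\ref{eigen}).

Separating types and using (\ref{defrho}), we get
$\Lambda A_j\equiv(\rho\,\bar\omega/4)A_{j-1}$, where $A_0=1$. By induction
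$\Lambda^jA_j\equiv(\rho\,\bar\omega/4)^j$, and then (\ref{int}) gives
\begin{equation}
\int_MA_j\,\frac{\omega_2^{2k-2j}}{(2k-2j)!}=\binom kj\rho^j\vol M
\qquad(0\le j\le k).
\label{all}
\end{equation}
For $j=k$ this says $\sqrt{\hat A}\,[M]=\rho^k\vol M$. With the value (\ref{rho}) of
$\rho$, we have proved

\begin{thm}[Hitchin--Sawon]
Every compact irreducible hyperk\"ahler manifold $M$ of real dimension $4k$ satisfies
$$\frac{1}{(192\pi^2 k)^k}\frac{\Vert R\Vert^{2k}}{(\vol M)^{k-1}}=\sqrt{\hat A}\,[M].$$
\end{thm}

\begin{rmk}
\item
\noindent 1. Proposition \ref{second} is the counterpart, for determinants, of the
step in \cite[\S2]{BN} which expresses the eigenvalue through two-loop graphs. The
part of our argument which we believe to be new is the use of the resolvents $P_n$.
With them, Proposition \ref{three} and the summation that follows it replace both the
injectivity lemma and the Bernoulli identity of that paper.
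\item
\noindent 2. Writing $\hat A$ as an infinite product is familiar from the loop space
approach to the index theorem \cite{At}. Proposition \ref{three} is a matrix version
of the identity $1/(mn)+1/(ln)+1/(lm)=0$ for $l+m+n=0$. Summing such identities over
the integers is Eisenstein's way of obtaining the addition formula for the cotangent
\cite[Chapter II]{We}, and a similar telescoping sum is used in \cite{Z} to prove
$5\zeta(4)=2\zeta(2)^2$.
\end{rmk}

\section{Positivity}
A metric with holonomy $Sp(k)$ is not flat, so $\rho>0$ and all the integrals
(\ref{all}) are positive. The case $j=k$ is the inequality $\sqrt{\hat A}\,[M]>0$ of
\cite{HS}. Summing over $j$ gives
$$\int_M\sqrt{\hat A}\;e^{\omega_2}=(1+\rho)^k\vol M,$$
which is Nieper-Wi{\ss}kirchen's extension of (\ref{main}) \cite{NW}, for the class
of $\omega_2$.

As a check on the constants, let $M$ be a K3 surface. Then $\sqrt{\hat A}\,[M]=1$,
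and the theorem gives $\Vert R\Vert^2=192\pi^2=8\pi^2\chi(M)$, as the Gauss--Bonnet
formula for an Einstein four-manifold requires.

\end{document}
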